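\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\dem}{\mathit{dem}}
\newcommand{\WR}{\mathrm{WR}}
\newcommand{\rew}{\mathit{rew}}
\newcommand{\wgt}{\mathit{wgt}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\sinit}{s_{\mathit{init}}}
\newcommand{\sched}{\mathfrak{S}}
\newcommand{\tsched}{\mathfrak{T}}
\newcommand{\usched}{\mathfrak{U}}
\newcommand{\rsched}{\mathfrak{R}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{A short proof for the maximal and demonic variance\\ of accumulated rewards in Markov decision processes}
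\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the maximal and the demonic variance of the accumulated reward in a Markov decision process (MDP). Piribauer (MFCS 2024) showed that the former is computable in exponential time, that the latter is the value of a bilinear program of exponential size, and that finite-memory schedulers attain both.

A short proof of this result is given. A single inequality for expected squared deviations from a constant yields a reduction from accumulated rewards to weighted reachability that preserves both variances. The inequality follows from a one-line identity for a quadratic function. No exchange argument on schedulers is needed, and the two variances need no separate analysis.
\end{abstract}

\section{Introduction}

Two executions of a system may end with different results because random events turned out differently, or because non-deterministic choices were made differently. Markov decision processes (MDPs) model both causes, with a \emph{scheduler} in charge of the choices. Piribauer~\cite{Pir24} studied two worst-case measures for the resulting spread of a quantity $X$.

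\head{Maximal and demonic variance.}
The variance of $X$ is half the mean squared difference between the results of two independent executions. Its supremum over all schedulers is the \emph{maximal variance}. If each execution gets a scheduler of its own, the supremum is the \emph{demonic variance}.

The two main results of~\cite{Pir24} give algorithms and optimal schedulers for these quantities. The first concerns weighted reachability, where $X$ depends only on the state in which an execution ends. The second concerns accumulated rewards and takes most of the work, as $X$ is unbounded and schedulers need memory. The difficulty is to show that the reward collected so far may be forgotten once it is large. The variance is not linear in the distribution of $X$: a change of the scheduler after one path moves the mean, which affects the contribution of all other paths. We avoid this interaction by measuring deviations from a \emph{constant} $c$, for all relevant $c$ at once.

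\begin{example}
Suppose that reward $w$ has been collected and one decision remains. Action $\alpha$ yields the further reward $2$. Action $\beta$ yields $8$ with probability $\frac18$ and $0$ otherwise. With $z=w-c$, the expected squared deviation of the total reward from $c$ is $z^2+4z+4$ under $\alpha$ and $z^2+2z+8$ under $\beta$. The quadratic terms cancel in the comparison. So $\alpha$, the action with the larger expectation, is optimal for all $c\leq w-2$ simultaneously.
\end{example}

\head{Contributions.}
We prove both main results of~\cite{Pir24}; they are stated at the beginning of Sections~\ref{sec:WR} and~\ref{sec:acc}. For weighted reachability, the original argument is already short, and we include it with small changes to be self-contained. The simplification concerns accumulated rewards:
\begin{itemize}
\item We observe that larger squared deviations from constants imply a larger variance, for single schedulers and for pairs alike (Lemma~\ref{lem:compare}).
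\item We show that the cancellation in the example, applied step by step, makes one memoryless scheduler optimal for all these deviations once the reward is large (Lemma~\ref{lem:potential}).
\item We replace the rest of the execution by one coin toss with the same mean and variance. This reduces accumulated rewards to weighted reachability (Theorem~\ref{thm:reduction}), so the second main result becomes a corollary of the first.
\end{itemize}

\head{Related work.}
The only earlier proof we know is the one in~\cite[Appendix~D]{Pir24}. It takes from~\cite{PSB22} an explicit bound on second moments and a theorem on variance-optimal schedulers among the expectation-optimal ones. It then carries out two exchange arguments with two different reward bounds, one for each kind of variance. Finally, it sets up new quadratic programs, remarking that its structural result does not give a reduction to weighted reachability. We keep its idea of counting rewards up to a bound and its choice of the scheduler $\usched$ used afterwards. The two imported results, both exchange arguments, and the additional programs are not needed here.

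Bounds of this kind, called saturation points, were found for partial and conditional expectations in~\cite{CFKPS13,BKKW17}. Our threshold is obtained by comparing a scheduler with its one-step deviations, as Piribauer and Baier~\cite{PB19} do for partial expectations, following~\cite{BKKW17}. Optimizing moments one after the other goes back to Mandl~\cite{Man71} and Jaquette~\cite{Jaq73}. Replacing the mean in the variance by a free constant is also a known device. It underlies Walley's upper variance~\cite{Wal91} and the pseudo variance used in mean-variance optimization~\cite{Xia16,XY25}. The proof of Lemma~\ref{lem:potential} has the form of the usual verification argument of dynamic programming, and matching two moments by a two-point distribution is classical.

\section{Preliminaries}\label{sec:prelim}

\head{Notations for Markov decision processes.}
An MDP $\cM=(S,\Act,P,\sinit)$ has finite sets of states and actions, rational transition probabilities $P(s,\alpha,t)$, and an initial state. Each state $s$ has a non-empty set $\Act(s)$ of enabled actions. Numbers are encoded in binary. For $h\colon S\to\mathbb{R}$, we abbreviate $P_{s,\alpha}h=\sum_t P(s,\alpha,t)\,h(t)$. By $T$ we denote the set of \emph{absorbing} states, those that cannot be left.

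\head{Schedulers.}
A scheduler $\sched$ selects a distribution over $\Act(s_n)$ after each finite path $s_0\alpha_0\dots s_n$. It is \emph{deterministic} if it never randomizes, and \emph{memoryless} if it looks only at $s_n$. It has \emph{finite memory} if it looks only at $s_n$ and at the state of a finite automaton reading the path. We write $\E^{\sched}_{\cM,s}$ and $\Var^{\sched}_{\cM,s}$ for expectation and variance under $\sched$ from $s$, and omit $s$ if $s=\sinit$.

\head{Termination.}
As in~\cite{Pir24}, we work with MDPs whose end components have been collapsed, so that the following holds.

\begin{assumption}\label{ass:term}
From every state and under every scheduler, the number $N$ of steps until $T$ is entered is almost surely finite.
\end{assumption}

Then $N$ has a geometric tail, uniformly over all schedulers, and so $\E(N^2)$ is bounded. Appendix~\ref{app:prelim} recalls this standard fact, the collapse, and the way back to the original MDP.

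\head{Bellman equations and quadratic programs.}
We use two classical tools.
\begin{enumerate}
\item[(A)] (\cite{BT91,Put94}) Under Assumption~\ref{ass:term}, let $r(s,\alpha)$ be real rewards that vanish for $s\in T$. The \emph{Bellman equations}
\[
h(s)=0\quad(s\in T),\qquad h(s)=\max_{\alpha\in\Act(s)}\bigl(r(s,\alpha)+P_{s,\alpha}h\bigr)\quad(s\notin T)
\]
have a unique solution. It is the maximal expected total reward, and a memoryless deterministic scheduler choosing maximizing actions attains it. For rational $r$, it is computable in polynomial time by linear programming.
\item[(B)] (\cite{KTK80}) An exact maximizer of a concave quadratic function with rational coefficients over a non-empty rational polytope is computable in polynomial time.
\end{enumerate}

\section{Demonic variance and squared deviations}\label{sec:demonic}

For random variables $X$ and $X'$ with finite second moments, let $D(X,X')=\frac12\E((X_1-X_2)^2)$, where $X_1$ and $X_2$ are independent and distributed like $X$ and $X'$. The function $D$ is symmetric, and expanding the square gives
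\begin{equation}\label{eq:D}
2D(X,X')=\E(X^2)-2\,\E(X)\,\E(X')+\E(X'^2)=\E\bigl((X-\E(X'))^2\bigr)+\Var(X').
\end{equation}
In particular, $D(X,X)=\Var(X)$.

For a random variable $X$ on the paths of $\cM$, let $X^{\sched}$ denote $X$ under the probability measure induced by $\sched$. The maximal and the demonic variance of~\cite{Pir24} are
\[
\Var^{\max}_{\cM}(X)=\sup_{\sched}D(X^{\sched},X^{\sched})
\qquad\text{and}\qquad
\Var^{\dem}_{\cM}(X)=\sup_{\sched,\sched'}D(X^{\sched},X^{\sched'}).
\]
For $\mu\in\mathbb{R}$, we write $X\preceq_\mu Y$ if $\E(X)\leq\mu$, $\E(Y)\leq\mu$, and
\[
\E\bigl((X-c)^2\bigr)\leq\E\bigl((Y-c)^2\bigr)\qquad\text{for all }c\leq\mu .
\]

\begin{lemma}\label{lem:compare}
If $X\preceq_\mu Y$ and $X'\preceq_\mu Y'$, then $D(X,X')\leq D(Y,Y')$.
\end{lemma}

\begin{proof}
By~\eqref{eq:D}, taking $c=\E(X')$ gives $D(X,X')\leq D(Y,X')$, and taking $c=\E(Y)$ gives $D(X',Y)\leq D(Y',Y)$.
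\end{proof}

\begin{remark}
The bounds $\Var^{\max}_{\cM}(X)\leq\Var^{\dem}_{\cM}(X)\leq2\Var^{\max}_{\cM}(X)$ of~\cite{Pir24} are not needed below, but they are quickly seen in this notation. The first is trivial. For the second, average the path measures of $\sched$ and $\sched'$. The result is induced by a scheduler $\rsched$, which picks each action with its conditional probability given the path so far. Since $D$ is linear in each distribution and non-negative, $D(X^{\rsched},X^{\rsched})\geq\frac14D(X^{\sched},X^{\sched'})+\frac14D(X^{\sched'},X^{\sched})=\frac12D(X^{\sched},X^{\sched'})$.
\end{remark}

\section{Weighted reachability}\label{sec:WR}

Let $\cM$ satisfy Assumption~\ref{ass:term}, let $\wgt\colon T\to\mathbb{Q}$, and let $\WR$ be the weight of the absorbing state that a path enters. We leave out the trivial case $\sinit\in T$.

\head{Main result for weighted reachability \textnormal{\cite[Section~4]{Pir24}}.}
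\emph{Polynomial time suffices to compute $\Var^{\max}_{\cM}(\WR)$ together with a memoryless randomized scheduler attaining it, and to construct a separable bilinear program with value $\Var^{\dem}_{\cM}(\WR)$. The demonic variance is attained by two memoryless deterministic schedulers.}
\medskip

The proof follows~\cite{Pir24} and uses the well-known flow equations. They have a variable $x_{s,\alpha}\geq0$ for each $s\notin T$ and $\alpha\in\Act(s)$, and we add two variables $e_1,e_2$:
\begin{align}
\sum_{\alpha}x_{s,\alpha}&=\mathbf{1}_{s=\sinit}+\sum_{t,\beta}x_{t,\beta}\,P(t,\beta,s)&&(s\notin T),\label{eq:flow}\\
e_k&=\sum_{t,\beta}\,\sum_{q\in T}x_{t,\beta}\,P(t,\beta,q)\,\wgt(q)^k&&(k=1,2).\label{eq:moments}
\end{align}
For any scheduler $\sched$, the expected numbers of uses of the pairs $(s,\alpha)$ form a solution, and $e_k=\E^{\sched}_{\cM}(\WR^k)$.

Conversely, given a solution, put $y_s=\sum_\alpha x_{s,\alpha}$. Let the memoryless scheduler $\sched$ choose $\alpha$ in $s$ with probability $x_{s,\alpha}/y_s$, and arbitrarily if $y_s=0$. Then~\eqref{eq:flow} reads $y=\iota+yA$, where $\iota$ is the unit row vector of $\sinit$ and $A$ is the transition matrix of $\sched$ on $S\setminus T$. Assumption~\ref{ass:term} gives $A^n\to0$. So $y=\iota\sum_nA^n$ is the vector of expected numbers of visits under $\sched$, and the given solution is the one belonging to $\sched$. As $\E(N)$ is bounded, the solutions form a polytope.

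\head{Computation of the maximal variance.}
The maximal variance is the maximum of the concave function $e_2-e_1^2$ on this polytope. By~(B), we find a maximizer, and hence an optimal memoryless scheduler, in polynomial time.

\head{Computation of the demonic variance.}
By~\eqref{eq:D}, the demonic variance is the maximum of $\frac12(e_2+e_2')-e_1e_1'$ over two independent copies of the polytope. This is a separable bilinear program.

Let $(\sched,\sched')$ be an optimal pair and $c=\E^{\sched'}_{\cM}(\WR)$. By~\eqref{eq:D}, the pair stays optimal if we replace $\sched$ by any scheduler maximizing the expectation of $(\WR-c)^2$. This expectation is the expected total reward for $r(s,\alpha)=\sum_{q\in T}P(s,\alpha,q)(\wgt(q)-c)^2$, $s\notin T$. So~(A) supplies a memoryless deterministic replacement. Afterwards, we replace $\sched'$ in the same way. \qed

\section{Accumulated rewards}\label{sec:acc}

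Let $\cM$ carry rewards $\rew(s,\alpha)\in\mathbb{N}$, the largest of which is $R$. Rewards on states are a special case. For a path $s_0\alpha_0s_1\dots$, put $W_n=\sum_{i<n}\rew(s_i,\alpha_i)$ and $\rew=\lim_nW_n$. As in~\cite{Pir24}, the maximal expectation of $\rew$ is required to be finite. We may then suppose that Assumption~\ref{ass:term} holds and that all rewards in $T$ are $0$ (Appendix~\ref{app:prelim}).

\head{Main result for accumulated rewards \textnormal{\cite[Section~5]{Pir24}}.}
\emph{Exponential time suffices to compute $\Var^{\max}_{\cM}(\rew)$ together with a randomized finite-memory scheduler attaining it, and to construct a separable bilinear program with value $\Var^{\dem}_{\cM}(\rew)$. The demonic variance is attained by two deterministic finite-memory schedulers. All three schedulers remember only the accumulated reward, up to a bound computable in polynomial time.}

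\head{Switching to a memoryless scheduler.}
We apply~(A) twice. First, let $u$ solve the Bellman equations for $\rew$, and put
\[
a(s,\alpha)=u(s)-\rew(s,\alpha)-P_{s,\alpha}u\;\geq\;0 .
\]
Every state has an action with $a(s,\alpha)=0$, and keeping only these actions preserves Assumption~\ref{ass:term}. Let $v$ solve the Bellman equations of this restricted MDP for the rewards
$r_2(s,\alpha)=\rew(s,\alpha)^2+2\,\rew(s,\alpha)\,P_{s,\alpha}u$. For all actions of $\cM$, put
\[
b(s,\alpha)=r_2(s,\alpha)+P_{s,\alpha}v-v(s).
\]
Then $a(s,\alpha)=0$ implies $b(s,\alpha)\leq0$, and every state $s$ has an action $\usched(s)$ at which both $a$ and $b$ vanish. This defines a memoryless deterministic scheduler $\usched$. Finally, let
\[
K=\max\Bigl(\{0\}\cup\Bigl\{\frac{b(s,\alpha)}{2a(s,\alpha)}\;\Big|\;a(s,\alpha)>0\Bigr\}\Bigr)
\qquad\text{and}\qquad
F(s,z)=z^2+2z\,u(s)+v(s).
\]

\begin{lemma}\label{lem:potential}
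For every state $s$ and every scheduler $\sched$,
\begin{align*}
\E^{\usched}_{\cM,s}\bigl((z+\rew)^2\bigr)&=F(s,z)\qquad\text{for all }z\in\mathbb{R},\\
\E^{\sched}_{\cM,s}\bigl((z+\rew)^2\bigr)&\leq F(s,z)\qquad\text{for all }z\geq K .
\end{align*}
\end{lemma}

\begin{proof}
Expanding $F$ gives, for all $s$, $\alpha\in\Act(s)$, and $z$,
\begin{equation}\label{eq:step}
\sum_tP(s,\alpha,t)\,F\bigl(t,z+\rew(s,\alpha)\bigr)-F(s,z)\;=\;b(s,\alpha)-2z\,a(s,\alpha).
\end{equation}
The right-hand side is $0$ if $\alpha=\usched(s)$, and at most $0$ for every $\alpha$ if $z\geq K$. Consider $Z_n=F(s_n,z+W_n)$, which starts at $Z_0=F(s,z)$. Conditioning on the path up to $s_n$ and on $\alpha_n$, we see that $\E(Z_n)$ is constant under $\usched$. If $z\geq K$, then $z+W_n\geq K$ throughout, so $\E(Z_n)$ is non-increasing under $\sched$.

As $u$ and $v$ vanish on $T$, we have $Z_n=(z+\rew)^2$ for $n\geq N$. Moreover, $0\leq W_n\leq RN$, so all $|Z_n|$ are bounded by a fixed multiple of the integrable variable $(1+N)^2$. Dominated convergence gives both claims.
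\end{proof}

Comparing coefficients of $z$ in the first claim shows that $u(s)$ and $v(s)$ are the first two moments of $\rew$ under $\usched$ from $s$. In particular, $v(s)-u(s)^2\geq0$.

\head{Reduction to weighted reachability.}
Let $\mu=u(\sinit)$ be the maximal expected reward, and let $B=\lceil K+\mu\rceil$. We build an MDP $\cN$ on the pairs $(s,w)\in S\times\{0,\dots,B+R\}$, starting in $(\sinit,0)$. A pair is \emph{final} if $s\in T$ or $w\geq B$.
\begin{itemize}
\item From a non-final pair $(s,w)$, each action $\alpha\in\Act(s)$ leads to $(t,w+\rew(s,\alpha))$ with probability $P(s,\alpha,t)$.
\item A final pair $(s,w)$ has a single action, which leads to two new absorbing states. With $m=w+u(s)$ and $d=v(s)-u(s)^2$, the weight received is
\[
m-1\ \text{ with probability }\frac{d}{1+d},\qquad m+d\ \text{ with probability }\frac{1}{1+d}.
\]
\end{itemize}
The MDP $\cN$ inherits Assumption~\ref{ass:term} from $\cM$. The weight received from a final pair $(s,w)$ has mean $m$ and variance $(d+d^2)/(1+d)=d$. So its expected squared deviation from a constant $c$ is
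\begin{equation}\label{eq:coin}
(m-c)^2+d=F(s,w-c).
\end{equation}

Until $(s_n,W_n)$ is final for the first time, paths of $\cM$ and of $\cN$ correspond to each other and have the same transition probabilities. Hence a scheduler $\sched$ for $\cM$ induces a scheduler $\widehat\sched$ for $\cN$. Conversely, a scheduler $\tsched$ for $\cN$ yields a scheduler $\tsched^*$ for $\cM$ that follows $\tsched$ until that moment and $\usched$ from then on. The scheduler induced by $\tsched^*$ is again $\tsched$.

\begin{theorem}\label{thm:reduction}
We have $\Var^{\max}_{\cM}(\rew)=\Var^{\max}_{\cN}(\WR)$ and $\Var^{\dem}_{\cM}(\rew)=\Var^{\dem}_{\cN}(\WR)$. The map $\tsched\mapsto\tsched^*$ takes optimal schedulers and optimal pairs for $\cN$ to optimal ones for $\cM$.
\end{theorem}

\begin{proof}
Let $\sched$ be a scheduler for $\cM$. Condition on the path up to the first final pair $(s,w)$, and let $\rew'$ be the reward collected afterwards, so that $\rew-c=(w-c)+\rew'$. If $s\in T$, then $(\rew-c)^2=F(s,w-c)$. Otherwise $w\geq B$, so $w-c\geq K$ for all $c\leq\mu$. In this case, Lemma~\ref{lem:potential}, applied to the continuation of $\sched$, bounds the conditional expectation of $(\rew-c)^2$ by $F(s,w-c)$. Averaging and using~\eqref{eq:coin}, we obtain
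\begin{equation}\label{eq:dominate}
\E^{\sched}_{\cM}\bigl((\rew-c)^2\bigr)\;\leq\;\E^{\widehat\sched}_{\cN}\bigl((\WR-c)^2\bigr)\qquad\text{for all }c\leq\mu .
\end{equation}

For $\sched=\tsched^*$, the first claim of Lemma~\ref{lem:potential} gives equality in~\eqref{eq:dominate} for all real $c$. So $\rew^{\tsched^*}$ and $\WR^{\tsched}$ have the same first two moments. By~\eqref{eq:D}, the map $\tsched\mapsto\tsched^*$ preserves all values of $D$, and both variances are at least as large in $\cM$ as in $\cN$.

It also follows that $\E^{\tsched}_{\cN}(\WR)\leq\mu$ for all $\tsched$. Thus~\eqref{eq:dominate} says that $\rew^{\sched}\preceq_\mu\WR^{\widehat\sched}$ for every $\sched$. By Lemma~\ref{lem:compare}, both variances are at most as large in $\cM$ as in $\cN$.
\end{proof}

\begin{proof}[Proof of the main result]
By~(A), we can compute $u$, $v$, $\usched$, and the binary representation of $B$ in polynomial time. So $\cN$ can be built in exponential time. Apply the result of Section~\ref{sec:WR} to $\cN$ and transfer it by Theorem~\ref{thm:reduction}. If $\tsched$ is memoryless, then $\tsched^*$ depends only on the current state and on $\min(W_n,B)$. If $\tsched$ is deterministic, so is $\tsched^*$.
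\end{proof}

\begin{remark}
No smaller non-negative threshold works in Lemma~\ref{lem:potential}. If $0\leq z<K$ and $(s,\alpha)$ attains the maximum defining $K$, then by~\eqref{eq:step} playing $\alpha$ once and $\usched$ afterwards achieves more than $F(s,z)$.

The bound $B$ is also below both bounds of~\cite{Pir24}, which are $(Q+\frac52M^2)/\delta+2M+1$ and $Q/(2\delta)+2M+1$. Here $M=\max_su(s)$, the number $Q$ bounds all second moments of $\rew$, and $\delta$ is the least positive loss $a(s,\alpha)$. Indeed, $b(s,\alpha)+v(s)$ is the second moment under the scheduler that plays $\alpha$ once and then follows $\usched$. Hence $b\leq Q$ and $B\leq\lceil Q/(2\delta)+M\rceil$.
\end{remark}

\section{Conclusion}

For the maximal and the demonic variance, accumulated rewards are an exponentially larger instance of weighted reachability, and one instance serves both. The reduction rests on identity~\eqref{eq:step} and on the monotonicity in Lemma~\ref{lem:compare}.

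The complexity bounds obtained are those of~\cite{Pir24}, and we do not settle whether they are optimal. Any better algorithm for weighted reachability now carries over, however. For instance, a polynomial-time algorithm for its demonic variance would give an exponential-time algorithm for accumulated rewards. Negative rewards are not covered, since $z+W_n$ could then fall below $K$ again.

\begin{thebibliography}{99}

\bibitem{BK08}
Baier, C., Katoen, J.-P.: Principles of Model Checking. MIT Press (2008)

\bibitem{BKKW17}
Baier, C., Klein, J., Kl\"uppelholz, S., Wunderlich, S.: Maximizing the conditional expected reward for reaching the goal. In: TACAS (2017). arXiv:1701.05389

\bibitem{BT91}
Bertsekas, D.P., Tsitsiklis, J.N.: An analysis of stochastic shortest path problems. Mathematics of Operations Research \textbf{16}(3), 580--595 (1991)

\bibitem{CFKPS13}
Chen, T., Forejt, V., Kwiatkowska, M., Parker, D., Simaitis, A.: Automatic verification of competitive stochastic systems. Formal Methods in System Design \textbf{43}(1), 61--92 (2013)

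\bibitem{deA99}
de Alfaro, L.: Computing minimum and maximum reachability times in probabilistic systems. In: CONCUR. LNCS, vol.~1664, pp.~66--81 (1999)

\bibitem{Jaq73}
Jaquette, S.C.: Markov decision processes with a new optimality criterion: Discrete time. Annals of Statistics \textbf{1}(3), 496--505 (1973)

\bibitem{KTK80}
Kozlov, M.K., Tarasov, S.P., Khachiyan, L.G.: The polynomial solvability of convex quadratic programming. USSR Computational Mathematics and Mathematical Physics \textbf{20}(5), 223--228 (1980)

\bibitem{Man71}
Mandl, P.: On the variance in controlled Markov chains. Kybernetika \textbf{7}(1), 1--12 (1971)

\bibitem{Pir24}
Piribauer, J.: Demonic variance and a non-determinism score for Markov decision processes. In: MFCS. LIPIcs, vol.~306, article~79 (2024). Version with appendices: arXiv:2406.18727

\bibitem{PB19}
Piribauer, J., Baier, C.: Partial and conditional expectations in Markov decision processes with integer weights. In: FoSSaCS (2019). arXiv:1902.04538

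\bibitem{PSB22}
Piribauer, J., Sankur, O., Baier, C.: The variance-penalized stochastic shortest path problem. In: ICALP. LIPIcs, vol.~229, pp.~129:1--129:19 (2022)

\bibitem{Put94}
Puterman, M.L.: Markov Decision Processes: Discrete Stochastic Dynamic Programming. John Wiley \& Sons (1994)

\bibitem{Wal91}
Walley, P.: Statistical Reasoning with Imprecise Probabilities. Chapman and Hall (1991)

\bibitem{Xia16}
Xia, L.: Optimization of Markov decision processes under the variance criterion. Automatica \textbf{73}, 269--278 (2016)

\bibitem{XY25}
Xia, L., Yu, Z.: Mean-variance optimization and algorithm for finite-horizon Markov decision processes. arXiv:2507.22327 (2025)

\end{thebibliography}

\appendix

\section{Omitted proofs of Section~\ref{sec:prelim}}\label{app:prelim}

This appendix contains only standard material, which~\cite{Pir24} relies on as well.

\head{The tail of $N$.}
Let $T_0=T$, and obtain $T_{i+1}$ from $T_i$ by adding all states in which every action has a successor in $T_i$. The sequence is constant from $T_{|S|}$ on. From a state outside $T_{|S|}$, a scheduler could stay outside forever, so Assumption~\ref{ass:term} forces $T_{|S|}=S$. Let $p$ be the least positive transition probability. After any finite path, $T$ is then entered within $|S|$ steps with probability at least $p^{|S|}$. Therefore $\Pr(N>k|S|)\leq(1-p^{|S|})^k$ under every scheduler.

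\head{Collapsing end components.}
Let $\cM$ be any MDP, with unreachable states removed. An end component is a strongly connected sub-MDP. The maximal end components are disjoint and computable in polynomial time, and under every scheduler the state-action pairs used infinitely often almost surely form an end component~\cite[Section~10.6]{BK08}. If an end component contains a positive reward, the maximal expected reward is infinite. So in Section~\ref{sec:acc} all end components, including the absorbing states, have reward $0$.

Call a state-action pair \emph{internal} if it belongs to a maximal end component outside $T$. Following~\cite{deA99}, merge each such component into one state. Its actions are the non-internal pairs at its former states, with their rewards, and a new action $\tau$ of reward $0$. The action $\tau$ leads to a new absorbing state of weight and reward $0$. An end component of this quotient outside $T$ and the new state would expand to an end component of $\cM$ outside $T$ with a non-internal pair, which is impossible. So the quotient satisfies Assumption~\ref{ass:term}.

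The achievable distributions of $\WR$ and $\rew$ are the same in both MDPs. For one direction, map a path of $\cM$ to the quotient by deleting its internal steps, and continue with $\tau$ if only finitely many steps remain. This preserves $\WR$ and $\rew$, where $\WR=0$ on paths that miss $T$. The successor of a non-internal pair is drawn according to $P$ whatever the history. Hence the image of the path measure of a scheduler is induced by a scheduler for the quotient, namely the one that picks each action with its conditional probability.

For the other direction, suppose that a scheduler for the quotient picks the pairs $(s_1,\alpha_1),\dots,(s_k,\alpha_k)$ of a merged state with positive probabilities $p_1,\dots,p_k$, and $\tau$ otherwise. In $\cM$, proceed in stages $i=1,\dots,k$. Move to $s_i$ by internal actions, which a memoryless deterministic rule achieves almost surely. There, play $\alpha_i$ with probability $p_i/(1-p_1-\dots-p_{i-1})$, which completes the simulated step. Otherwise, play an internal action and go on to the next stage. After stage $k$, play internal actions forever.

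This simulation needs only the stage as additional memory, and it preserves determinism. For a memoryless deterministic scheduler, it needs no memory at all. So all claims about values, finite-memory schedulers, and memoryless deterministic schedulers also hold in the original MDP.

The claim about a \emph{memoryless randomized} scheduler in Section~\ref{sec:WR} refers to the collapsed MDP, as it does under the standing assumption of~\cite{Pir24}. This is unavoidable. If a single state offers a self-loop and a move to an absorbing state of weight $1$, the maximal variance is $\frac14$, while every memoryless scheduler has variance $0$.

\end{document}
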